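# Monotonicity of the LCD minimum distance from one determinant identity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carlet, Mesnager, Tang and Qi proved the conjecture of Galvez, Kim, Lee, Roe and Won that $d_{\mathrm{LCD}}(n,k)\le d_{\mathrm{LCD}}(n,k-1)$ for binary LCD codes. We show that this follows from splitting one row of a Gram determinant. The proof takes a few lines and works over every field. It uses no normal forms, no information about hulls, and no distinction between odd and even codes or dimensions.

## 1. The theorem and what was known

An $[n,k,d]$ code over a field $F$ is a $k$-dimensional subspace $C\subseteq F^n$ whose nonzero words have minimum Hamming weight $d$. It is *LCD* if $C\cap C^\perp=\{0\}$, where the inner product is $x\cdot y=\sum_i x_iy_i$. Let $d_{\mathrm{LCD}}(n,k)$ be the largest $d$ for which a binary LCD $[n,k,d]$ code exists.

**Theorem 1** (Carlet–Mesnager–Tang–Qi [3]). *If $2\le k\le n$, then $d_{\mathrm{LCD}}(n,k)\le d_{\mathrm{LCD}}(n,k-1)$.*

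This is Theorem 3.4 in the arXiv version of [3] and Theorem 8 in the journal version. It is a standard tool for bounding LCD codes; see [2, 8, 9]. The enumeration results in [3] are independent of it and are not considered here.

For unrestricted linear codes, one proves such an inequality by passing to a subcode. That fails here, because a binary LCD code whose words all have even weight has no LCD subcode of codimension one.

**Partial and related results.** Galvez et al. [5] proved Theorem 1 for odd $k$, using principal rank characteristic sequences, and conjectured it in general. Harada and Saito [6] proved the ternary and quaternary Hermitian analogues by finding LCD subcodes. Over $\mathbb F_q$ with $q>3$, the analogue follows from the theorem that every linear code is equivalent to an LCD code [4].

**The original proof.** The proof in [3] starts from the classification of symmetric matrices over $\mathbb F_2$ up to congruence. This gives each LCD code an orthonormal or a symplectic basis. In the symplectic case, a further lemma adapts the basis to the first coordinate. Two subcases follow, each with its own construction and Gram matrix computation.

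**A shorter route through other published results.** Theorem 1 also follows by combining two facts.

1. Shortening a binary code on one coordinate increases the dimension of its *hull* $C\cap C^\perp$ by at most one (Bouyuklieva [2, Proposition 5]).
2. A code with hull of dimension $h$ can be made LCD by appending $h$ coordinates ([4, Corollary 25]; see also [7, Lemma 3.2] and [1, Theorem 3.1]). To prove this, one splits off the hull, shows that a complement is LCD, and computes the Gram matrix in an adapted basis.

I have not seen this combination written out as a proof of Theorem 1, although [8, Corollary 4.4] uses a similar argument for a related bound. It is the simplest derivation from earlier work that I know, so I compare with it as well as with [3].

## 2. What is new

We prove the following explicit form of the theorem.

**Theorem 2.** *Let $C$ be an LCD $[n,k,d]$ code over any field, with $k\ge2$ and generator matrix*

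$$
G=\begin{pmatrix}1&r\\0&B\end{pmatrix},
$$

*where $r$ is a row of length $n-1$ and $B$ is a $(k-1)\times(n-1)$ matrix. Put $b=Br^T$. Then at least one of*

$$
G_0=(\,0\mid B\,),\qquad G_1=(\,b\mid B\,)
$$

*generates an LCD $[n,k-1]$ code of minimum distance at least $d$.*

The contribution is the formula $b=Br^T$, which works for every generator matrix of this shape, and identity (1) below, which replaces the structural arguments in both earlier routes.

The idea of shortening a code and refilling the freed coordinate is already in [3]. In fact, the code built in the last subcase there is the code of $G_1$ when the first row of $G$ is the first vector of the adapted symplectic basis. The identity shows that no such preparation is needed.

## 3. The proof

We use Massey's criterion [10]: a code with generator matrix $A$ is LCD if and only if $\det(AA^T)\ne0$. This holds because the codeword $uA$ lies in the dual code exactly when $uAA^T=0$.

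**Proof of Theorem 2.** For every nonzero $u\in F^{k-1}$, the vector $(0,uB)$ is a nonzero word of $C$, so $uB$ has weight at least $d$. Hence both $G_0$ and $G_1$ generate $[n,k-1]$ codes of minimum distance at least $d$.

Put $a=1+rr^T$. The first row of $GG^T$ is $(a,b^T)=(a+1,0)+(-1,b^T)$. By linearity of the determinant in that row,

$$
\det(GG^T)=
\det\begin{pmatrix}a+1&0\\ b&BB^T\end{pmatrix}
+\det\begin{pmatrix}-1&b^T\\ b&BB^T\end{pmatrix}.
$$

In the last matrix, clear the column $b$ by adding multiples of the first row. The lower right block becomes $BB^T+bb^T=G_1G_1^T$. Since also $BB^T=G_0G_0^T$, we obtain

$$
\boxed{\ \det(GG^T)=(a+1)\det(G_0G_0^T)-\det(G_1G_1^T).\ }\tag{1}
$$

The left side is nonzero, so the two determinants on the right cannot both vanish. ∎

**Proof of Theorem 1.** Take a binary LCD $[n,k,d]$ code with $d=d_{\mathrm{LCD}}(n,k)$. Permuting coordinates preserves weights and inner products, so we may assume that some codeword has first coordinate $1$. Row reduction then gives a generator matrix as in Theorem 2, and that theorem gives $d_{\mathrm{LCD}}(n,k-1)\ge d$. ∎

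## 4. Remarks

Nothing in this section is needed for the proof.

**Comparison.** All three arguments use Massey's criterion. The table lists what each needs beyond it.

| Argument | Intermediate results | Basis required |
|---|---|---|
| Original proof [3] | Classification of binary symmetric forms, two basis theorems, a basis adjustment lemma, separate constructions by case | Orthonormal, or symplectic and adapted to a coordinate |
| Shortening and embedding [1, 2, 4, 7] | Hull bound under shortening, splitting into a hull and an LCD complement, the embedding theorem | Adapted to the hull of the shortened code |
| This note | Identity (1) | Any basis with one pivot column |

**Both candidates are needed.** Over $\mathbb F_2$, the matrix

$$
G=\begin{pmatrix}1&0&1\\0&1&1\end{pmatrix}
$$

gives $G_0=(0\ 1\ 1)$ and $G_1=(1\ 1\ 1)$, and only $G_1$ generates an LCD code. The matrix

$$
G=\begin{pmatrix}1&1\\0&1\end{pmatrix}
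$$

gives $G_0=(0\ 1)$ and $G_1=(1\ 1)$, and only $G_0$ generates an LCD code.

**Other fields and Hermitian codes.** Theorem 2 gives monotonicity over every field. Its proof is unchanged if every transpose is replaced by a conjugate transpose, so it also gives monotonicity for Hermitian LCD codes over every $\mathbb F_{q^2}$. Thus one argument covers the inequalities that previously came from different methods in [3], [4] and [6].

**Local rings.** Let $R$ be a commutative local ring, such as $\mathbb Z/4\mathbb Z$. Let $d_R(n,k)$ be the largest minimum Hamming distance of the row span of a $k\times n$ matrix $G$ over $R$ with $GG^T$ invertible. Then $d_R(n,k)\le d_R(n,k-1)$ for $2\le k\le n$.

Indeed, such a $G$ has independent rows. It also has a unit entry, since otherwise $\det(GG^T)$ would lie in the maximal ideal. It can therefore be brought to the shape in Theorem 2. The weight argument and identity (1) hold over $R$. The left side of (1) is a unit and the nonunits form an ideal, so one of the two determinants on the right is a unit.
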